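# Plamenevskaya's Invariant and a Single Stabilization

Claude

*Autonomous unpublished manuscript*

## Abstract

It has been open since 2006 whether Plamenevskaya's class $\psi$ in Khovanov homology can distinguish transverse links with the same smooth type and self-linking number. The class vanishes under stabilization. We show that $2\psi$ can nevertheless be recovered from the stabilized transverse link.

Consequently, with $2$ inverted, $\psi$ cannot distinguish transverse links that become isotopic after one stabilization. For such coefficients this extends the theorem of Lipshitz, Ng and Sarkar from negative flypes to all moves that need one stabilization. We also prove, with no bound on the number of stabilizations, that the rational class is not effective for quasi-alternating links, for knots of unknotting number one, or in the range $sl\le\overline{tb}+2$.

These results are a partial answer. We do not settle the question in general.

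# 1. Introduction(s)

The first section below describes the problem informally. The second gives the definitions, and the third states the results and compares them with earlier work.

## 1.1 Overview for the general reader

The standard contact structure assigns a plane to every point of space. A link is *transverse* if it is nowhere tangent to these planes. Such a link has two classical invariants, its smooth type and its self-linking number. These do not classify transverse links [BM, EH]. An invariant is *effective* if it separates some pair that the classical invariants do not.

Knot Floer homology contains an effective invariant [NOT]. Khovanov homology contains a similar class, due to Plamenevskaya [Pl], but no pair separated by it is known.

Transverse knots with the same classical invariants become isotopic after enough applications of a local operation called *stabilization*. Stabilization sends Plamenevskaya's class to zero, so it seems to erase whatever the class knew. We show that, apart from a factor of $2$, the first stabilization erases nothing.

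## 1.2 Main introduction

**Braids.** Every transverse link is the closure of a braid [Be]. A braid word $w$ on $n$ strands with exponent sum $e$ has self-linking number $sl(w)=e-n$. A *Markov sequence* is a sequence of words $w_0,\dots,w_N$ in which each step is one of the following:

1. passing to another word for the same braid;
2. a cyclic permutation of the word;
3. a positive stabilization $w\mapsto w\sigma_n$, or its inverse;
4. a negative stabilization $w\mapsto w\sigma_n^{-1}$, or its inverse.

Two closures are smoothly isotopic if and only if a Markov sequence joins them. They are transversely isotopic if and only if moves 1–3 suffice [OS, Wr]. Move 4 is the stabilization of a transverse link. It lowers $sl$ by $2$.

**Definition 1.1.** Suppose $sl(w_0)=sl(w_N)=\ell$. The *depth* of the sequence is
$$\tfrac12\Big(\ell-\min_j sl(w_j)\Big).$$

Thus transverse links with isotopic stabilizations are joined by a sequence of depth one.

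**The complex.** We use the Frobenius algebra
$$A=\mathbb Z[t][X]/(X^2-t),\qquad \Delta(1)=1\otimes X+X\otimes 1,\qquad \Delta(X)=X\otimes X+t\,1\otimes 1$$
of [Lee, Kh]. The elements $1$ and $X$ have quantum degrees $1$ and $-1$, and multiplication by $t$ has degree $-4$.

Let $C(w)$ be the associated cube of resolutions complex of the closure of $w$, and let $\mathcal H^{i,j}(w)$ be its homology. Here $i$ is the homological degree and $j$ is the quantum degree. The quotient $C(w)/tC(w)$ is the Khovanov complex, with homology $Kh^{i,j}(w)$.

The oriented resolution consists of $n$ concentric circles. Write $X_i$ for the label $X$ on the $i$-th circle. Plamenevskaya's class is
$$\psi(w)=[X_1X_2\cdots X_n]\in Kh^{0,\,sl(w)}(w).$$

A Markov sequence induces a $\mathbb Z[t]$-linear homotopy equivalence $C(w_0)\to C(w_N)$, the composite of the Reidemeister maps. We write $\rho$ for the resulting isomorphisms on $\mathcal H$ and on $Kh$, with any coefficients.

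## 1.3 Expert introduction

**Theorem 1.** *Let $w,w'$ be braid words with equal self-linking number, joined by a Markov sequence of depth at most one. Then*
$$2\rho\,\psi(w)=\pm\,2\psi(w')\quad\text{in } Kh(w';\mathbb Z).$$
*Moreover, $\rho\,\psi(w)=\pm\psi(w')$ over every commutative ring in which $2$ is invertible. In particular, this holds for any two transverse links that have transversely isotopic stabilizations.*

For many link types the hypothesis on depth can be dropped. Write $\overline{tb}(L)$ for the maximal Thurston–Bennequin number of $L$.

**Theorem 2.** *Let $w,w'$ be braid words for an oriented link $L$, both of self-linking number $\ell$. For every Markov sequence joining them, $\rho\,\psi(w)=\pm\psi(w')$ in $Kh(w';R)$ in each of the following cases.*

- *(a) $R=\mathbb Z[\frac12]$, and $Kh^{-1,\,\ell-4m}(L;R)=0$ for all $m\geq1$.*
- *(b) $R=\mathbb Z[\frac12]$, and $\ell\le\overline{tb}(L)+2$.*
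- *(c) $R$ is a field of characteristic other than $2$, and the reduced Khovanov homology of $L$ over $R$ is thin. This includes all quasi-alternating links.*
- *(d) $R=\mathbb Q$, and $L$ is a knot of unknotting number one.*

The closest earlier work is that of Lipshitz, Ng and Sarkar [LNS]. They proved that $\psi$ is invariant over $\mathbb Z$ under negative flypes and $SZ$ moves, which are particular moves of depth one. They also proved non-effectiveness when $Kh^{-1,j}$ vanishes for every $j$ below the maximal self-linking number [LNS, Proposition 4.21]. Part (a) adapts their argument and needs only half as many groups to vanish.

For thin knots, Baldwin and Plamenevskaya [BP] determined when $\psi$ vanishes, and Collari [Co] gave further criteria for non-effectiveness. Parts (c) and (d) determine the class itself, under the map induced by any Markov sequence.

Our ingredients are known. The cycle $\alpha$ below is Lee's [Lee]. Its behaviour under Reidemeister moves was worked out in various forms in [Ra, LNS, Co, Sa], and we reprove what we need. Modulo $t$, its odd part $b$ is, up to sign, the leading term of the class $\psi^{\mathrm{diff}}$ of [LNS]. The point that we believe to be new is that the odd part for a stabilized link returns $2\psi$ of the original link, and therefore controls all moves of depth one at once.

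Chapter 2 constructs the cycles. Chapter 3 proves Theorem 1, and Chapter 4 proves Theorem 2. Chapter 5 describes what is left open.

# 2. Two transverse cycles over $\mathbb Z[t]$

## 2.1 Notations

Adjoin a square root $r$ of $t$, of degree $-2$. As a complex,
$$C(w)\otimes_{\mathbb Z[t]}\mathbb Z[r]=C(w)\oplus r\,C(w). \tag{1}$$
Every $\mathbb Z[t]$-linear map extends $r$-linearly and respects this splitting.

**Definition 2.1.** In the oriented resolution, set
$$\alpha(w)=\prod_{i=1}^n\big(X_i+(-1)^i r\big)=a(w)+r\,b(w),\qquad a(w),\,b(w)\in C(w).$$

The *even part* $a(w)$ has bidegree $(0,sl(w))$, and the *odd part* $b(w)$ has bidegree $(0,sl(w)+2)$. Modulo $t$,
$$a(w)\equiv X_1\cdots X_n,\qquad b(w)\equiv\sum_i(-1)^i\prod_{j\ne i}X_j. \tag{2}$$
Since $X_i^2=r^2$, we have $X_i\alpha=(-1)^i r\alpha$. Comparing odd parts gives
$$X_i\,b(w)=(-1)^i a(w). \tag{3}$$

For braids viewed as tangles we use Bar-Natan's dotted cobordisms [BN]. A dot acts as $X$, two dots on one component equal $t$, and the sphere and neck cutting relations hold. Two words for the same braid have complexes related by a degree-preserving homotopy equivalence [BN].

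Neck cutting reduces any cobordism to a $\mathbb Z[t]$-linear combination of unions of disks with at most one dot each (compare [BN, Na]). In particular, *every degree zero endomorphism of the identity tangle is an integer multiple of the identity.*

## 2.2 The turnback lemma

**Lemma 2.2.** *Let $P$ be a resolution of a braid diagram other than the oriented one. Let $\Sigma$ be a dotted cobordism from the identity tangle to $P$. Then the map induced by the closure of $\Sigma$ sends $\alpha$ to zero.*

*Proof.* Consider the lowest crossing that $P$ does not resolve in the oriented way. Below it all strands are vertical. So $P$ contains an arc joining two adjacent bottom endpoints, say $i$ and $i+1$.

This arc and the two vertical boundary lines at its ends connect strands $i$ and $i+1$ of the source of $\Sigma$. The two strands therefore lie on one component of $\Sigma$. Slide the factors of $\alpha$ that belong to them to a common point of this component. Their product is $(X+r)(X-r)=0$. ∎

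The differential out of the oriented resolution is a sum of maps of this kind. Hence $\alpha(w)$ is a cycle, and by (1) so are $a(w)$ and $b(w)$.

## 2.3 Braid isotopy

**Proposition 2.3.** *The equivalences associated with moves 1 and 2 send $\alpha(w)$ to $\pm\alpha(w')$.*

*Proof.* A cyclic permutation only reorders the crossings of the closed diagram, which changes generators by signs.

For move 1, let $f$ be the equivalence of tangle complexes and let $g$ be a homotopy inverse, so that $gf-1=dh+hd$. By Lemma 2.2, only the component of $f$ between the two oriented resolutions acts nontrivially on $\alpha(w)$. This component has degree zero, so it is multiplication by an integer $\mu$. Thus $f\alpha(w)=\mu\,\alpha(w')$. Likewise $g\alpha(w')=\nu\,\alpha(w)$ for an integer $\nu$.

The homotopy $h$ maps the oriented resolution into homological degree $-1$, where no resolution is oriented. So $h\alpha(w)=0$ by Lemma 2.2. Since also $d\alpha(w)=0$, we get $gf\alpha(w)=\alpha(w)$. Hence $\mu\nu=1$ and $\mu=\pm1$. ∎

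# 3. Stabilization over $\mathbb Z$

## 3.1 The two kinks

Let $w$ have $n$ strands, and put $w^\pm=w\sigma_n^{\pm1}$ and $\varepsilon=(-1)^n$. The closure of $w^\pm$ is that of $w$ with a kink added.

Write $C=C(w)$. Let $X$ be the chain endomorphism of $C$ given by a dot at the point where the kink is attached. Let $Y$ denote the label $X$ on the new circle. Then
$$X\alpha(w)=\varepsilon r\,\alpha(w),\qquad \alpha(w^\pm)=\alpha(w)\otimes(Y-\varepsilon r). \tag{4}$$

**The positive kink.** Up to grading shifts, $C(w^+)$ is the cone of
$$m:C\otimes A\to C,\qquad m(v\otimes1)=v,\quad m(v\otimes Y)=Xv.$$
Define $\iota(v)=v\otimes Y-Xv\otimes1$. Then $C\otimes A=(C\otimes1)\oplus\iota(C)$ as complexes. The map $m$ is an isomorphism on the first summand and zero on the second. So $\iota:C\to C(w^+)$ is a homotopy equivalence.

**The negative kink.** Up to grading shifts, $C(w^-)$ is the cone of
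$$\Delta:C\to C\otimes A,\qquad \Delta(v)=v\otimes Y+Xv\otimes1.$$
Here $C\otimes A=(C\otimes 1)\oplus\Delta(C)$. Projection onto the first summand gives a homotopy equivalence $\pi:C(w^-)\to C$. It vanishes on the source of $\Delta$, and
$$\pi(v\otimes1)=v,\qquad \pi(v\otimes Y)=-Xv.$$

Up to sign and homotopy, $\iota$ and $\pi$ are the usual Reidemeister I maps.

**Proposition 3.1.** *We have $\iota\,\alpha(w)=\alpha(w^+)$ and $\pi\,\alpha(w^-)=-2\varepsilon r\,\alpha(w)$. In particular,*
$$\pi\,a(w^-)=-2\varepsilon t\,b(w),\qquad \pi\,b(w^-)=-2\varepsilon\,a(w). \tag{5}$$

*Proof.* Write $\alpha=\alpha(w)$. By (4),
$$\iota\alpha=\alpha\otimes Y-\varepsilon r\,\alpha\otimes1=\alpha(w^+),$$
$$\pi\big(\alpha\otimes(Y-\varepsilon r)\big)=-X\alpha-\varepsilon r\alpha=-2\varepsilon r\alpha.$$
Since $r\alpha=t\,b(w)+r\,a(w)$, comparing even and odd parts gives (5). ∎

Propositions 2.3 and 3.1 show that $[a]$ and $[b]$ are transverse invariants up to sign. Formula (5) says that stabilization exchanges their roles. The first identity carries a factor $t$, which is why $\psi$ vanishes on stabilized links. The second identity carries no such factor. So the transverse invariant $[b]$ of a stabilization, reduced modulo $t$, is $\pm2\psi$ of the original link.

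*Example.* For the trivial one-strand braid, $a=X_1$. Its stabilization has $\alpha=(X_1-r)(X_2+r)$, so $b=X_1-X_2$. The map $\pi$ sends this to $2X_1$.

## 3.2 The recovery theorem

We deduce Theorem 1 from a statement about sequences of arbitrary depth.

**Proposition 3.2.** *Let a Markov sequence of depth at most $2m+1$ join words $w,w'$ with equal self-linking number. Then there is a sign $\kappa$ such that, in $\mathcal H(w')$,*
$$2^{2m+1}\,t^{m}\big(\rho[a(w)]-\kappa[a(w')]\big)=0,$$
$$2^{2m+1}\,t^{m+1}\big(\rho[b(w)]-\kappa[b(w')]\big)=0.$$

*Proof.* Let $\ell=sl(w)$. For each word $w_j$ of the sequence, put
$$k_j=2m+1+\tfrac12\big(sl(w_j)-\ell\big),\qquad c_j=(2r)^{k_j}[\alpha(w_j)].$$
The bound on the depth says that $k_j\ge0$, so $c_j$ is defined.

Moves 1–3 preserve $k_j$ and preserve $[\alpha]$ up to sign, by Propositions 2.3 and 3.1. A negative destabilization raises $k_j$ by one. Its map $\pi$ sends the old class $[\alpha]$ to $\pm2r$ times the new one, so it sends $c_j$ to $\pm c_{j+1}$. A negative stabilization induces the inverse isomorphism on homology, so the same holds there.

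Composing all the steps gives a sign $\kappa$ with
$$(2r)^{2m+1}\rho[\alpha(w)]=\kappa\,(2r)^{2m+1}[\alpha(w')].$$
Now $(2r)^{2m+1}\alpha=2^{2m+1}\big(t^{m+1}b+r\,t^m a\big)$, and $\rho$ respects the splitting (1). The odd and even parts of the equation are the two claims. ∎

*Proof of Theorem 1.* Taking $m=0$ gives $2\rho[a(w)]=2\kappa[a(w')]$. By (2), reduction modulo $t$ turns this into
$$2\rho\,\psi(w)=2\kappa\,\psi(w').$$
This identity persists under any change of coefficients. Where $2$ is invertible, we may cancel it. ∎

**Corollary 3.3.** *If a transverse link $T$ has $2\psi(T)\neq0$, then no stabilization of $T$ is transversely isotopic to a double stabilization.*

*Proof.* Otherwise $T$ has a common stabilization with a stabilized link $T'$. We have $\psi(T')=0$ by (5), so $2\psi(T)=0$ by Theorem 1. ∎

# 4. Sequences of arbitrary depth, with 2 invertible

In this chapter coefficients are in the ring $R$ of Theorem 2. Write $a,b$ for the classes attached to $w$, and $a',b'$ for those attached to $w'$. Every Markov sequence has finite depth. So Proposition 3.2 gives a sign $\kappa$ such that
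$$\rho a-\kappa a'\quad\text{and}\quad\rho b-\kappa b'\quad\text{are killed by a power of }t. \tag{6}$$
By (2), it is enough in each case to prove that $\rho a=\pm a'$.

## 4.1 Degree restrictions

*Proof of Theorem 2(a).* Let $u=\rho a-\kappa a'\in\mathcal H^{0,\ell}$, and suppose $u\ne0$. By (6), some $t^iu$ with $i\geq 0$ is nonzero and killed by $t$. It lies in $\mathcal H^{0,\ell-4i}$.

The short exact sequence $0\to C\xrightarrow{t}C\to C/tC\to0$ gives an exact sequence
$$Kh^{-1,\,\ell-4i-4}\longrightarrow\mathcal H^{0,\,\ell-4i}\xrightarrow{\ t\ }\mathcal H^{0,\,\ell-4i-4}.$$
Its first term is zero by hypothesis, which is a contradiction. ∎

*Proof of Theorem 2(b).* Ng [Ng] proved that $Kh^{i,j}(L;\mathbb Z)=0$ whenever $j-i<\overline{tb}(L)$. The same then holds over $\mathbb Z[\frac12]$. For $i=-1$ and $j\le\ell-4$ we have
$$j-i\le\ell-3<\overline{tb}(L).$$
So (a) applies. ∎

## 4.2 Torsion of order one

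A point $p$ on the diagram, away from the crossings, defines a chain map $x_p$, namely a dot at $p$. It satisfies $x_p^2=t$.

Suppose $p$ and $q$ lie on one strand, on opposite sides of a crossing. Let $h$ be the reversed saddle at that crossing, with the signs of the cube. Neck cutting gives the standard identity $dh+hd=x_p+x_q$. So on homology, $x_p$ depends up to sign only on the component containing $p$.

Each map in a Markov sequence commutes with a dot at a suitable point of any given component. For move 1, take a point on a closing arc. For moves 3 and 4, take a point away from the kink. Move 2 leaves the diagram unchanged.

Fix a component of $L$ and write $x$ for its dot. The observations above and (3) give
$$\rho\,x=\pm\,x\,\rho,\qquad xb=\pm a,\qquad xb'=\pm a'. \tag{7}$$

**Proposition 4.1.** *If $x$ kills the $x$-torsion submodule of $\mathcal H^{0,*}(L;R)$, then $\rho a=\pm a'$.*

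*Proof.* By (6), the class $\rho b-\kappa b'$ is torsion. Hence $x\rho b=\kappa\,xb'$. By (7), the left side is $\pm\rho a$ and the right side is $\pm a'$. ∎

*Proof of Theorem 2(c).* Take $x$ to be the dot at the basepoint. Then $C$ is a finite complex of free graded $R[x]$-modules, and $C/xC$ is the reduced Khovanov complex, up to a shift.

Cancel all invertible matrix entries of the differential. The result is a homotopy equivalent complex $V\otimes_R R[x]$, where $V$ is the reduced homology. Every remaining entry is a scalar multiple of some $x^k$ with $k\ge1$.

Such an entry joins generators whose bidegrees differ by $(1,2k)$, so it changes $j-2i$ by $2k-2$. Thinness means that $j-2i$ is constant on $V$, which forces $k=1$. Thus the differential is $x\,d_1$ for a differential $d_1$ on the vector space $V$.

Splitting $(V,d_1)$ into elementary pieces shows that the homology is a sum of copies of $R[x]$ and $R[x]/(x)$. So Proposition 4.1 applies. Quasi-alternating links are thin by [MO]. ∎

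*Proof of Theorem 2(d).* Alishahi and Dowlin [AD] proved that $x^{u(K)}$ kills the $x$-torsion of $\mathcal H(K;\mathbb Q)$, where $u(K)$ is the unknotting number. For $u(K)=1$, Proposition 4.1 applies. ∎

We can also say exactly when the class vanishes. For thin knots, the corresponding criterion is due to [BP].

**Corollary 4.2.** *Let $T$ be a transverse knot of unknotting number one. Then $\psi(T)\ne0$ over $\mathbb Q$ if and only if $sl(T)=s(T)-1$, where $s$ is Rasmussen's invariant.*

*Proof.* By [Kh], the module $\mathcal H(T;\mathbb Q)$ is the direct sum of its torsion and a free module $\mathbb Q[x]\,g$, where $g$ has bidegree $(0,s+1)$.

At $r=1$ the cycle $\alpha$ is one of Lee's generators [Lee], so $[\alpha]$ is not torsion. By (7), neither is $b$. Comparing degrees,
$$b=\lambda x^cg+(\text{torsion}),\qquad \lambda\ne0,\quad c=\tfrac12\big(s-1-sl(T)\big).$$
Since $x$ kills the torsion, $a=\pm\lambda x^{c+1}g$. Finally, $\psi=0$ if and only if $a\in t\mathcal H=x^2\mathcal H$. This holds exactly when $c\ge1$. ∎

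# 5. Further comments

## 5.1 Greater depth

The argument for Theorem 1 stops at depth one. Applying (5) twice shows that, for a double stabilization, both $[a]$ and $[b]$ are divisible by $t$.

This restriction matters. Etnyre, LaFountain and Tosun [ELT] found transverse knots with equal classical invariants that need arbitrarily many stabilizations to become isotopic.

## 5.2 The prime 2 and the reduced theory

For a sequence of depth one, Theorem 1 shows that $\rho\psi(w)\mp\psi(w')$ has order at most two in integral Khovanov homology. We do not know whether it must vanish. The theorem gives no information over $\mathbb F_2$, and it does not cover the reduced version of $\psi$.

## 5.3 Where could an effective pair be found?

Suppose the rational class distinguishes two transverse knots of smooth type $K$ and self-linking number $\ell$. Theorems 1 and 2 force all of the following:

- Every Markov sequence between the two knots has depth at least two.
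- The knot $K$ is Khovanov thick and has unknotting number at least two.
- The self-linking number satisfies $\ell\ge\overline{tb}(K)+3$.
- The group $Kh^{-1,\ell-4m}(K;\mathbb Q)$ is nonzero for some $m\geq1$.

For the last item, note that the proof of Theorem 2(a) applies verbatim over $\mathbb Q$. Whether such a pair exists remains open.

# Bibliography

[AD] A. Alishahi and N. Dowlin, *The Lee spectral sequence, unknotting number, and the knight move conjecture*, Topology Appl. 254 (2019).

[Be] D. Bennequin, *Entrelacements et équations de Pfaff*, Astérisque 107–108 (1983).

[BM] J. Birman and W. Menasco, *Stabilization in the braid groups II: Transversal simplicity of knots*, Geom. Topol. 10 (2006).

[BN] D. Bar-Natan, *Khovanov's homology for tangles and cobordisms*, Geom. Topol. 9 (2005).

[BP] J. Baldwin and O. Plamenevskaya, *Khovanov homology, open books, and tight contact structures*, Adv. Math. 224 (2010).

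[Co] C. Collari, *On transverse invariants from Khovanov-type homologies*, arXiv:1705.03481.

[EH] J. Etnyre and K. Honda, *Cabling and transverse simplicity*, Ann. of Math. 162 (2005).

[ELT] J. Etnyre, D. LaFountain and B. Tosun, *Legendrian and transverse cables of positive torus knots*, Geom. Topol. 16 (2012).

[Kh] M. Khovanov, *Link homology and Frobenius extensions*, Fund. Math. 190 (2006).

[Lee] E. S. Lee, *An endomorphism of the Khovanov invariant*, Adv. Math. 197 (2005).

[LNS] R. Lipshitz, L. Ng and S. Sarkar, *On transverse invariants from Khovanov homology*, Quantum Topol. 6 (2015); arXiv:1303.6371.

[MO] C. Manolescu and P. Ozsváth, *On the Khovanov and knot Floer homologies of quasi-alternating links*, Proceedings of the Gökova Geometry-Topology Conference 2007.

[Na] G. Naot, *The universal Khovanov link homology theory*, Algebr. Geom. Topol. 6 (2006).

[Ng] L. Ng, *A Legendrian Thurston–Bennequin bound from Khovanov homology*, Algebr. Geom. Topol. 5 (2005).

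[NOT] L. Ng, P. Ozsváth and D. Thurston, *Transverse knots distinguished by knot Floer homology*, J. Symplectic Geom. 6 (2008).

[OS] S. Orevkov and V. Shevchishin, *Markov theorem for transversal links*, J. Knot Theory Ramifications 12 (2003).

[Pl] O. Plamenevskaya, *Transverse knots and Khovanov homology*, Math. Res. Lett. 13 (2006).

[Ra] J. Rasmussen, *Khovanov homology and the slice genus*, Invent. Math. 182 (2010).

[Sa] T. Sano, *A description of Rasmussen's invariant from the divisibility of Lee's canonical class*, J. Knot Theory Ramifications 29 (2020).

[Wr] N. Wrinkle, *The Markov theorem for transverse knots*, Ph.D. thesis, Columbia University, 2002.
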